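\documentclass[aps,prl,10pt,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\CX}{\mathrm{CX}}

\begin{document}
\title{Post-Quantum Secured Blind Computation with Constant Magic-State Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A classical client can hide her computation from a quantum server, but the standard schemes make the server run a cryptographic circuit, whose size grows with the security parameter, for every hidden gate. Here we remove that cost. Assuming the hardness of learning with errors and of learning parity with noise, we give a blind protocol with negligible error that uses a constant number of non-Clifford gates and bits of communication per gate of a large layered circuit. Given a linear-size pseudorandom generator, the total number of gates per gate can be any unbounded function, however slowly growing, or a constant if inverse-polynomial error is acceptable.
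\end{abstract}
\maketitle

For most of its users, a quantum computer will be somebody else's machine. A client Clio who rents time from a server Severus (we borrow the names from Davies and Kay \cite{dk}) would like to keep her input, algorithm and answer to herself. She also needs this privacy to be cheap. Logical gates are scarce, particularly the non-Clifford gates that consume magic states, and a quantum advantage may not survive multiplying their number by a large factor. How large does that factor have to be?

If Clio can send a few qubits for every gate, it is a constant \cite{childs,bfk}. A classical Clio can instead use computational security, with some security parameter $\lambda$. Mahadev \cite{mahadev} and Brakerski \cite{brakerski} based such schemes on Learning With Errors (LWE) \cite{regev}, and related methods prepare hidden qubits remotely \cite{qfactory,bk}. Davies and Kay \cite{dk} gave a direct scheme in which an encrypted gate costs a single coherent evaluation $U_f$ of a trapdoor function. That evaluation is still a circuit on at least $\lambda$ qubits. Smaller gadgets have since been proposed \cite{liu}, and even verified delegation now scales linearly or quasilinearly with the size of the circuit \cite{zhang22,hn}, but in all of these schemes the cost per gate is polynomial in $\lambda$.

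A second line of work expands a few quantum seeds into many. It was begun by Zhang \cite{zhang21} and greatly simplified by Bartusek and Malavolta \cite{bm}, whose protocol is the closest to ours. They give the server keys that unlock every output but one, with the missing position in superposition, and then use a Hadamard test to make him delete the keys. This minimises the client's quantum work, but the server still pays $\poly(\lambda)$ per gate: each output is a state of more than $\lambda$ qubits, only constant security is proved for it, and $\lambda$ outputs are merged into one.

In this paper, we bring the server's cost down to a constant. We keep the superposed position and the deletion test of \cite{bm}, and add three ingredients. The first is an expansion that yields one hidden qubit for every two pseudorandom bits. The second is an orthogonality argument that makes the leakage per qubit inverse-polynomial at no cost in rate. The third is a coded gate that makes the leakage negligible, again at constant rate. The outcome is a quantum counterpart of classical cryptography with constant computational overhead \cite{ikos}.

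\textbf{Overview of Seed-based Blindness}: As in \cite{dk}, the computation follows a public \emph{template}. This has $W$ qubits and $G$ gate slots arranged in $\Delta$ layers, each layer holding slots of one type ($H$, $T$, $S$ or $\CZ$) on disjoint qubits. Clio's secret \emph{program} is a basis input state together with an on/off bit for every slot, and she wants the result of measuring the output. We count Clifford+$T$ gates and single-qubit measurements, allowing any two qubits to interact.

An efficient adversary is a polynomial-size quantum circuit with arbitrary quantum advice, and all hardness assumptions refer to these. Severus may deviate in any efficient way. His \emph{advantage} is the difference between his probabilities of outputting $+1$ for two programs on the same template.

We use a pseudorandom generator $F:\{0,1\}^\ell\to\{0,1\}^{2\ell}$, with $\ell$ even and $\lambda\le\ell\le\poly(\lambda)$, which may depend on public random parameters. It is computed by at most $g\ell$ \textsc{xor}, \textsc{not} and \textsc{and} gates, of which at most $g_\wedge\ell$ are \textsc{and}s, where $g\ge g_\wedge\ge1$.

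\begin{theorem}\label{thm}
Assume LWE and such a generator. Let $f(\lambda)\to\infty$ be efficiently computable, and put $G'=G+f\Delta$. A classical client can run any template of polynomial size, with negligible probability of error and negligible advantage for the server, using
\begin{enumerate}
\item[(i)] $O(g_\wedge G')+\poly(\lambda)$ non-Clifford gates,
\item[(ii)] $O((g+f)G')+\poly(\lambda)$ gates in total,
\item[(iii)] $O(G')+\poly(\lambda)$ bits of communication, and $W+\poly(\lambda)$ qubits.
\end{enumerate}
Alternatively, for any constant $t$, she can use $O(tgG)+\poly(\lambda)$ gates in total, with advantage at most $7G(15/\lambda)^t$ for large $\lambda$. The polynomials do not depend on the template.
\end{theorem}

Whenever the average layer has an unbounded number of slots, we can choose $f$ so that $G'\le2G$. This covers the repeating pattern of \cite{dk}, which has $\Theta(W)$ slots per layer, for any growing $W$. Even a fully sequential template has $G'\le(1+f)G$. Table~\ref{tab} lists the costs for the three generators given in the Appendix, one of which uses only the standard Learning Parity with Noise (LPN) assumption.

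\begin{table}[b]
\caption{Amortised gates per slot, for negligible advantage and $G'=O(G)$. The function $f$ may grow arbitrarily slowly.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Assumptions & Non-Clifford & Total\\
\hline
LWE, linear-size generator & $O(1)$ & $O(f)$\\
LWE, LPN & $O(1)$ & $O(\lambda)$\\
LWE & $\mathrm{polylog}\,\lambda$ & $\mathrm{polylog}\,\lambda$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Public-key cryptography is needed only to deliver \emph{seeds}. These are claws $(\ket{0,x_0}+\ket{1,x_1})/\sqrt2$ with uniformly random strings $x_0,x_1$, and qubits
$$
\ket{+_\alpha}=(\ket0+i^\alpha\ket1)/\sqrt2
$$
with uniformly random $\alpha\in\mathbb Z_4$. The latter are the BB84 states, up to a fixed Clifford gate. We use Zhang's sequentially composable remote state preparation for both families \cite{zhang25}, with the claw-free functions of \cite{bcmvv}. See \cite{kkr} for a more general result.

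\begin{fact}\label{fact}
Assume LWE. For any list of seeds and any inverse polynomial $\xi$, there is a protocol with a classical client whose cost is polynomial in $\lambda$, $1/\xi$ and the total length of the seeds, with two properties. An honest server obtains the seeds, and the client their description, up to negligible error. For every efficient server there is an efficient simulator which, given his initial state and one copy of the seeds, outputs an accept flag and a final state. No efficient test that sees the flag and, on acceptance, the description and the final state, distinguishes simulation from reality with advantage above $\xi+\mathrm{negl}(\lambda)$.
\end{fact}

\textbf{Expanding the Seeds}: A \emph{session} gives Severus $N=RMB$ \emph{raw qubits} $\ket{+_\theta}$, whose angles $\theta\in\mathbb Z_4$ are known to Clio. Here $R=\lambda^2$, $B=\ell/2$, and $M=2^m$ is a polynomial in $\lambda$ that we fix later. Clio first delivers all the session's seeds using Fact~\ref{fact} with $\xi=1/\lambda$, and sends fresh public parameters for $F$ if it has any. The following steps are then run in parallel for $R$ independent trees. We suppress the index of the tree.
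\begin{enumerate}
\item The seeds of the tree are $B$ qubits $\ket{+_{\alpha_i}}$ and $m$ claws
$$
\frac1{\sqrt2}\sum_{b\in\{0,1\}}\ket{b,L_{w,b},\nu_{w,b}},\qquad w=1,\dots,m,
$$
with labels $L_{w,b}\in\{0,1\}^\ell$ and nonces $\nu_{w,b}\in\{0,1\}^\lambda$.
\item Clio draws a random root $K_\emptyset\in\{0,1\}^\ell$ and grows a binary tree of depth $m$ by $(K_{v0},K_{v1})=F(K_v)$ \cite{ggm}. She reads the leaf $K_j$, for $j\in\{0,1\}^m$, as a vector of angles $\theta_j\in\mathbb Z_4^B$. Let $\sigma_{w,b}$ be the \textsc{xor} of all $K_v$ for which $v$ has length $w$ and ends in $b$. She sends
$$
Y_{w,b}=L_{w,b}\oplus\sigma_{w,1-b},\qquad \tau=\sum_j\theta_j-\alpha \pmod 4.
$$
\item Severus coherently prepares $\bigotimes_{j,i}\ket{+_{\theta_{j,i}}}$ as described below, leaving the claws unchanged.
\item He measures every qubit of claw $w$ in the Hadamard basis and reports the outcomes $(u_w,d_w,e_w)$. Clio aborts unless, for every claw of every tree, $e_w\ne0$ and
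\begin{equation}\label{eq:test}
u_w=d_w\cdot(L_{w,0}\oplus L_{w,1})\oplus e_w\cdot(\nu_{w,0}\oplus\nu_{w,1}).
\end{equation}
\end{enumerate}
The messages in step 2 are adapted from classical protocols for puncturing a pseudorandom function \cite{ds,silent}, and step 4 is the test of \cite{bm}.

To carry out step 3, view the claws as a superposition over their leading bits $h\in\{0,1\}^m$. In branch $h$, Severus can compute $\sigma_{w,1-h_w}=Y_{w,h_w}\oplus L_{w,h_w}$ for every $w$. He computes the flags $p_v$ that indicate whether $v$ is a prefix of $h$, and then $\tilde K_v=(1-p_v)K_v$ level by level, starting from $\tilde K_\emptyset=0$. At level $w$, the strings $(1-p_v)F(\tilde K_v)$ for $|v|=w-1$ give every entry correctly, except that they give zero for the sibling $h_1\dots h_{w-1}(1-h_w)$ of the path. He recovers that entry as the \textsc{xor} of $\sigma_{w,1-h_w}$ with all the entries ending in $1-h_w$, and adds it into each position $vb$ under the mask $p_v(1-p_{vb})$. This level takes $2^{w-1}$ calls to $F$ and $O(2^w\ell)$ other gates. From the leaves he obtains
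$$
\eta_j=\theta_j\ \ (j\ne h),\qquad \eta_h=\tau-\sum_{j\ne h}\theta_j=\theta_h-\alpha
$$
with $O(M\ell)$ more. He runs this whole circuit reversibly, writing each gate's output to a fresh ancilla, so that only the \textsc{and}s need Toffolis.

Next he prepares $M$ blocks in the state $\ket+^{\otimes B}$. Controlled by $p_j$, he swaps block $j$ with the $B$ seed qubits, and then he applies $S^{\eta_{j,i}}$ to qubit $i$ of block $j$. Since $S^{\theta-\alpha}\ket{+_\alpha}=\ket{+_\theta}$, every block now has the right state, and the seed qubits are in $\ket{+}^{\otimes B}$, whatever the value of $h$. Uncomputing the ancillas therefore restores the claws exactly. Their Hadamard outcomes satisfy Eq.~\eqref{eq:test}, and $e_w=0$ has probability $2^{-\lambda}$.

Apart from its seeds, a session thus costs $O(gN)$ gates, of which $O(g_\wedge N)$ are non-Clifford. The number of seeds depends on $M$ only through $m\le\lambda$. Hence a fixed polynomial $P(\lambda)$ bounds the gates and qubits needed to deliver them, as well as all the session's communication. We take $M$ to be the least power of two with $N\ge\lambda P(\lambda)$, making these costs $o(1)$ per raw qubit.

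\textbf{Encrypted Unitaries}: Our basic operation is the \emph{encrypted $S$}. For a bit $c$ of Clio's choice, Severus applies $Z^zS^c$, and Clio learns $z$. One raw qubit would suffice to implement it, but raw qubits are only weakly hidden, because Severus can copy a leaf $\theta_j$ while disturbing only the branch $h=j$. We therefore spread a \emph{group} of $k$ encrypted gates over $n$ raw qubits, much as classical oblivious transfers are combined \cite{hikn}.

Fix a binary linear $[n,k]$ code with basis $y^{(1)},\dots,y^{(k)}$, systematic in the first $k$ coordinates. Its \emph{square} $Q$ is the span of the coordinatewise products $y^{(i)}\circ y^{(i')}$, including $y^{(i)}\circ y^{(i)}=y^{(i)}$. Let $D$ be the minimum distance of $Q$. Randriambololona \cite{randriam} proved that there is a constant $\kappa>0$ for which codes with $k\ge\kappa n$ and $D\ge\kappa n$ exist for infinitely many $n$. We use the longest such code with $n\le\min(f,\sqrt{\log\lambda})$, which exhaustive search finds efficiently. Then $D\to\infty$ as $\lambda\to\infty$. For the last part of Theorem~\ref{thm}, we use the repetition code instead, which has $k=1$, $n=D=t$ and $|Q|=2$.

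Raw qubits are made in \emph{epochs} of $n$ sessions, run one after another. Once session $s$ has passed its test, Clio announces a uniformly random offset $\rho_s\in\mathbb Z_N$. An epoch serves $N$ groups, of which the $q$th takes the qubit in position $q+\rho_s \bmod N$ from each session $s$.

Let a group have control bits $c\in\{0,1\}^k$ and raw angles $\vartheta_1,\dots,\vartheta_n$, and write $\beta_s=\vartheta_s\bmod2$. Clio pads $c$ with zeros to get $\hat c\in\{0,1\}^n$, draws $\zeta$ uniformly from the dual code $Q^\perp$, and sends
\begin{equation}\label{eq:delta}
\delta=\hat c\oplus\zeta\oplus\beta .
\end{equation}
Severus encodes the $k$ data qubits as $\ket x\mapsto\ket{y}$, with $y=\bigoplus_ix_iy^{(i)}$, using at most $kn$ controlled-\textsc{not}s. For each $s$, he applies a controlled-\textsc{not} from code qubit $s$ to raw qubit $s$, measures the raw qubit, and reports the outcome $\mu_s$. Up to a global phase, this applies $S^{(-1)^{\mu_s}\vartheta_s}$ to the code qubit. He then applies $S^{\delta_s}$, and finally undoes the encoding.

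The state $\ket x$ has acquired the phase $i^{\sum_s\Gamma_sy_s}$, where $\Gamma_s=\delta_s+(-1)^{\mu_s}\vartheta_s$ satisfies $\Gamma\equiv\hat c\oplus\zeta\pmod2$. The parity of a set of bits equals their sum minus twice the sum of their pairwise products, modulo 4. Therefore
\begin{align*}
\sum_s\Gamma_sy_s\equiv{}&\sum_ix_i\,\Gamma\cdot y^{(i)}\\
&-2\sum_{i<i'}x_ix_{i'}\,\Gamma\cdot(y^{(i)}\circ y^{(i')})\pmod4 .
\end{align*}
As $\zeta\in Q^\perp$ and the code is systematic, $\Gamma\cdot(y^{(i)}\circ y^{(i')})$ is even for $i\neq i'$, while $\Gamma\cdot y^{(i)}\equiv c_i+2z_i\pmod 4$ for a bit $z_i$ that Clio can compute. The net operation is $\bigotimes_iZ^{z_i}S^{c_i}$, as required.

\textbf{Explicit Computational Scheme}: Severus holds $X^xZ^z\ket\psi$, where $\ket\psi$ is the state of the computation and Clio tracks the padding $(x,z)$ \cite{childs}. He starts from $\ket{0}^{\otimes W}$, and she sets $x$ equal to her input and $z=0$. Public Clifford gates and encrypted $S$ gates act on $\ket\psi$ as intended and update the padding in a way that she can compute. At the end, he measures and she removes $x$ from the result.

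An $S$ slot is one encrypted $S$. The other Clifford slots take three each, because
\begin{align*}
H^c&\propto S^cHS^cHS^c,\\
\CZ^c&=(S^c\otimes S^c)\,\CX\,(I\otimes S^{-c})\,\CX ,
\end{align*}
where $\CX$ is the controlled-\textsc{not}, and $S^{-c}=Z^cS^c$ differs from $S^c$ only in the padding. For a $T$ slot, Severus applies an encrypted $\CX^c=(I\otimes H)\CZ^c(I\otimes H)$ from the data to an ancilla in $\ket0$, then $T$ to the ancilla, and then $\CX^c$ again. Since $TX^xZ^z\propto X^xZ^zS^{-x}T$, the $T$ is followed by an encrypted $S^x$, with $x$ the ancilla's current padding. The slot takes seven encrypted $S$ gates in all.

Severus works through each layer $k$ slots at a time, filling up with dummy qubits where necessary. The bits of a group are then known to Clio before the group begins, and there are
$$
J\le7(G/k+\Delta)
$$
groups. A new epoch is run whenever the raw qubits are used up, so at most $n(J+N)=O(G')+\poly(\lambda)$ are ever made. Each costs $O(g)$ gates to make, $O(g_\wedge)$ of them non-Clifford. Each costs $O(k)$ Clifford gates and two bits of communication to use. Only one epoch is stored at a time. This proves (i)--(iii) and correctness. For the repetition code, $J\le7G$ gives $O(tgG)+\poly(\lambda)$ gates.

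\textbf{Security}: We show that, for every efficient server and every constant $t$ such that $D\ge t$ for large $\lambda$, the advantage is eventually at most
\begin{equation}\label{eq:adv}
J\,(|Q|-1)\,(15/\lambda)^t .
\end{equation}
For the repetition code, this is the bound in Theorem~\ref{thm}. For our main choice, $J|Q|$ is polynomial and $t$ is arbitrary, so the advantage is negligible.

The argument rests on the following \emph{session game}. Severus runs one session with Clio. If she aborts, she sets $\chi=0$. Otherwise, she picks one of the $N$ positions $\pi$ uniformly, reveals $\pi$ and every angle except $\theta_\pi$, and sets $\chi=(-1)^{\theta_\pi}$. Severus outputs $a=\pm1$, and his \emph{bias} is $|\E[a\chi]|$.

\begin{lemma}\label{lem:weak}
Every efficient adversary has bias at most $5/\lambda$ in the session game, for large $\lambda$.
\end{lemma}

\begin{lemma}\label{lem:xor}
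For every constant $t$, every efficient adversary who plays $t$ independent session games in sequence, and outputs $a=\pm1$ at the end, has $|\E[a\chi_1\cdots\chi_t]|\le(15/\lambda)^t$ for large $\lambda$.
\end{lemma}

Lemma~\ref{lem:xor} is a version, allowing aborts, of the post-quantum interactive \textsc{xor} lemma \cite{bs}. A similar repetition theorem appears in \cite{bm}. We include a proof for completeness.

\textbf{Proof of Lemma \ref{lem:weak}}: By Fact~\ref{fact}, we may hand Severus the ideal seeds, changing the bias by at most $2/\lambda+\mathrm{negl}(\lambda)$. The simulator becomes part of the adversary, and fails the test deliberately if its flag is set to reject. It remains to bound the ideal bias by $2/\sqrt R+\mathrm{negl}(\lambda)$.

Let $\omega$ be all of Clio's randomness other than $\pi$, and let $\mathbf h=(h^1,\dots,h^R)$ list the branches of the $R$ trees. Together with his purified advice, Severus holds $\ket\Psi=M^{-R/2}\sum_{\mathbf h}\ket{\Psi_{\mathbf h}}$. In $\ket{\Psi_{\mathbf h}}$, each claw is replaced by the basis state that $\mathbf h$ selects. His action up to the test is an isometry $V$, depending on Clio's messages, that writes his report into a register which he does not touch again. Let $\Pi$ project that register onto the reports that she accepts. Suppressing the dependence on $\omega$, define
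$$
\phi_{\mathbf h}=M^{R/2}\,\Pi V\ket{\Psi_{\mathbf h}},\qquad \Phi=\E_{\mathbf h}\phi_{\mathbf h}=\Pi V\ket\Psi ,
$$
with $\mathbf h$ uniform. His final answer is described by an observable $A$ with $\|A\|\le1$, which depends on $\omega$ and $\pi$. The bias is $|\E_{\omega,\pi}(-1)^{\theta_\pi}\langle\Phi,A\Phi\rangle|$.

In branch $\mathbf h$, one nonce of each claw is independent of everything that Severus receives. When all $e_w\ne0$, the $Rm$ checks \eqref{eq:test} are therefore independent fair coins, and he passes with probability at most $M^{-R}$. Hence
\begin{equation}\label{eq:norm}
\E_{\omega,\mathbf h}\|\phi_{\mathbf h}\|^2\le1 .
\end{equation}
Now let $\Phi_{r,j}=\E[\phi_{\mathbf h}\mid h^r=j]$, for fixed $\omega$. Regard $\Phi_{r,h^r}-\Phi$ as a vector-valued function of $\mathbf h$. It is the orthogonal projection of $\phi$ onto the functions that depend only on $h^r$ and have mean zero. These subspaces are mutually orthogonal, because the $h^r$ are independent. Bessel's inequality and Eq.~\eqref{eq:norm} give
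$$
\sum_{r=1}^R\E_{\omega,j}\|\Phi_{r,j}-\Phi\|^2\le1 .
$$
Moreover, $\E\|\Phi\|^2\le1$ and $\E\|\Phi_{r,j}\|^2\le1$, by convexity. Write $\pi=(r,j,i)$ for qubit $i$ of leaf $j$ in tree $r$. By the Cauchy--Schwarz inequality,
\begin{align}
&\E_{\omega,\pi}\big|\langle\Phi,A\Phi\rangle-\langle\Phi_{r,j},A\Phi_{r,j}\rangle\big|\nonumber\\
&\quad\le\E\big[\|\Phi_{r,j}-\Phi\|\,(\|\Phi\|+\|\Phi_{r,j}\|)\big]\le2/\sqrt R .\label{eq:close}
\end{align}

The vector $\Phi_{r,j}$ equals $\sqrt M\,\Pi V\ket{\Psi_{r,j}}$, where $\ket{\Psi_{r,j}}$ is the normalised state in which only the claws of tree $r$ are replaced, by $\ket{j_w,L_{w,j_w},\nu_{w,j_w}}$. So $|\E(-1)^{\theta_\pi}\langle\Phi_{r,j},A\Phi_{r,j}\rangle|$ is $M$ times the bias in a modified game, in which Clio picks $\pi$ at the outset and supplies that state. Since $M$ is polynomial, it suffices to show that this bias is negligible. We change the treatment of tree $r$ in three steps.
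\begin{enumerate}
\item The nonces $\nu_{w,1-j_w}$ occur only in Eq.~\eqref{eq:test}. We replace those $m$ checks by fair coins, still aborting if some $e_w=0$. The distribution is unchanged.
\item Each label $L_{w,1-j_w}$ now occurs only in $Y_{w,1-j_w}$. We replace these messages by independent uniform strings. Again the distribution is unchanged.
\item The remaining sums $\sigma_{w,1-j_w}$ involve no node on the path to $j$. The game therefore uses the tree only through the leaf $\theta_j$ and the $m$ siblings of that path. We replace these by independent uniform strings, applying the security of $F$ once for each level, from the root down. The bias changes negligibly.
\end{enumerate}
Now $\theta_{j,i}$ and $\alpha_i$ are uniform and independent. They reach Severus only through the qubit $\ket{+_{\alpha_i}}$ and, by way of $\tau_i$, the difference $\theta_{j,i}-\alpha_i$. That difference is independent of $\theta_{j,i}$. Adding 2 to both angles preserves the difference and the parity of $\theta_{j,i}$, but sends the qubit to its orthogonal state. Given that parity and all of his classical information, the qubit is thus maximally mixed, and the bias is zero. Together with Eq.~\eqref{eq:close}, this bounds the real bias by $4/\lambda+\mathrm{negl}(\lambda)$. \qed

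\textbf{Proof of Lemma \ref{lem:xor}}: Put $\varepsilon=5/\lambda$. We use induction on $t$, starting from Lemma~\ref{lem:weak}. Fix an adversary for $t\geq2$ games. If his memory after the first game is in the state $\varrho$, the expectation of $a\chi_2\cdots\chi_t$ is $\mathrm{Tr}(O\varrho)$ for some Hermitian operator $O$. The rest of his strategy is itself an efficient adversary for $t-1$ games, whose advice may be any eigenvector of $O$. By induction, $\|O\|\le b=(3\varepsilon)^{t-1}$ for large $\lambda$.

Purify the remaining games, including Clio's side of them. Write $a\chi_2\cdots\chi_t$ to an output qubit, substituting a random sign for zero. This gives a polynomial-size unitary $U$ with $O=\bra0U^\dagger ZU\ket0$, where $\ket0$ is the state of the ancillas and $Z$ acts on the output. Uniform singular value amplification \cite{gslw} takes a unitary with a block $O$ satisfying $\|O\|\le b\le1/4$ and, with $O(b^{-1}\log(1/b\varepsilon))$ uses of it and its inverse, implements a unitary with a block within $\varepsilon/2$ of $O/2b$. Since $t$ is constant, this is efficient.

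Consider the adversary who plays the first game as before, and then outputs the result of a Hadamard test on the amplified unitary. His bias is at least $|\E[a\chi_1\cdots\chi_t]|/2b-\varepsilon/2$, and by Lemma~\ref{lem:weak} it is at most $\varepsilon$. Hence $|\E[a\chi_1\cdots\chi_t]|\le3\varepsilon b$. \qed

\textbf{Proof of Eq.~\eqref{eq:adv}}: Fix a program, and let $a=\pm1$ be Severus' final output. In hybrid $q$, Clio sends the true $\delta$ for the first $q$ groups and a uniformly random $\delta$ for all later ones. Hybrid $J$ is the real protocol, and hybrid $0$ is independent of the program. Write $\E_q$ for expectation in hybrid $q$.

Hybrids $q$ and $q-1$ differ only in the message $\delta$ of group $q$. In both, the later messages are random, so Clio makes no further use of that group's $\zeta$ or of its raw angles. Conditioned on everything that precedes it, Eq.~\eqref{eq:delta} gives a particular $\delta$ the probability
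$$
2^{-n}\sum_{y\in Q}(-1)^{y\cdot(\delta\oplus\hat c\oplus\beta)} .
$$
The term $y=0$ is the uniform distribution. Therefore
\begin{equation}\label{eq:fourier}
\E_q[a]-\E_{q-1}[a]=\sum_{0\ne y\in Q}\E_{q-1}\big[a\,(-1)^{y\cdot(\delta\oplus\hat c)}(-1)^{y\cdot\beta}\big],
\end{equation}
where runs that abort before group $q$ contribute zero.

Fix a nonzero $y\in Q$. Its support has at least $D\ge t$ elements, which index sessions of the epoch that serves group $q$. Choose $t$ of them. We build an adversary for Lemma~\ref{lem:xor}, who simulates hybrid $q-1$ but plays these $t$ sessions as external games. When a game reveals its position $\pi$, he announces the offset that assigns $\pi$ to group $q$. This offset is uniform, as it should be. He is told all the other angles, so he can compute the messages of the earlier groups and the vector $\hat c$. He also knows $\beta_s$ for every session that he simulates himself.

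He outputs $a(-1)^{y\cdot(\delta\oplus\hat c)}$, multiplied by $(-1)^{\beta_s}$ for each simulated session $s$ in the support of $y$. If Clio aborts before group $q$, he outputs a random sign. The expected product of his output with $\chi_1\cdots\chi_t$ is exactly the $y$ term of Eq.~\eqref{eq:fourier}, so that term has magnitude at most $(15/\lambda)^t$. The bound holds for all $q$ and $y$ at once, because the worst pair for each $\lambda$ can be supplied as advice.

Summing over $y$ and $q$ shows that $|\E_J[a]-\E_0[a]|$ is at most the quantity \eqref{eq:adv}. Two programs share the same hybrid $0$, and the advantage is half the difference between their values of $\E_J[a]$. This completes the proof of Theorem~\ref{thm}. \qed

\textbf{Verification}: Theorem~\ref{thm} gives blindness against a malicious server, but it does not certify his answer, since the test \eqref{eq:test} concerns only the deletion of keys. If the answer can be checked classically, as for factoring, Clio can check it herself. She should keep the verdict private, because our proof covers only the messages of the protocol. For general computations, the verified schemes \cite{zhang22,hn,kkr} provide a stronger guarantee at a higher cost.

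\textbf{Conclusions}: The direct scheme of Davies and Kay applies $U_f$ four times per qubit in every repetition of its layers. On the same kind of template, we have replaced this with a constant number of magic states per qubit and a vanishing amortised number of trapdoor evaluations. The non-Clifford count is within a constant factor of running the template in the clear with every gate switched on. The client remains classical, so the protocol can still sit on top of the server's fault tolerance.

Two variations follow from the same proof. Taking $M$ large enough that $N\ge J$ needs only one epoch, so the number of trapdoor evaluations becomes independent of the circuit, at the price of storing all the raw qubits. If Clio can send the seeds through a quantum channel, LWE is not needed for their delivery, and any generator suffices.

The result is asymptotic. We have not optimised the additive polynomial, which includes the cost of Fact~\ref{fact} and is large, so we claim no saving for near-term circuits. For negligible advantage, our \emph{total} gate count also falls short of a constant overhead by the arbitrarily slow factor $f$. With a linear-size generator and $G'=O(G)$, that factor comes solely from the controlled-\textsc{not}s that encode and decode each group.

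\appendix
\section{Generators with Low Cost per Bit}

Here we justify the rows of Table~\ref{tab} using known techniques. A generator that stretches $\ell$ bits to $(1+\Omega(1))\ell$ bits can be made length-doubling at a constant factor in cost. One iterates it a constant number of times, keeping $\ell$ bits as the next seed and outputting the surplus.

\textbf{Linear size}: Applebaum, Ishai and Kushilevitz \cite{aik} construct a generator with linear stretch in which each output bit depends on a constant number of seed bits. Its security follows from Alekhnovich's assumption on noisy sparse linear equations. If that assumption holds against quantum adversaries, then $g=O(1)$.

\textbf{LPN}: Assume that $(\mathbf A,\mathbf As\oplus e)$ is pseudorandom, where $\mathbf A$ is a uniform binary $16p\times p$ matrix with $p=2\lambda$, the vector $s$ is uniform, and the bits of $e$ independently equal 1 with probability $1/4$. Following \cite{aik}, we recycle the randomness that is used to sample the noise. For a public uniform binary $18p\times32p$ matrix $\mathbf E$ and $u,v\in\{0,1\}^{16p}$, define
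$$
F_0(s,u,v)=\big(\mathbf As\oplus(u\circ v),\ \mathbf E(u,v)\big).
$$
This maps $33p$ bits to $34p$ bits using $16p$ \textsc{and}s, and $e=u\circ v$ has the required distribution. Except with probability $2^{-\Omega(p)}$, at least a fraction $0.72$ of the bits of $e$ are zero. Given such an $e$, the pair $(u,v)$ has min-entropy at least $0.72\cdot16p\log_23>18.2p$. By the leftover hash lemma, $\mathbf E(u,v)$ is then $2^{-\Omega(p)}$-close to uniform given $(\mathbf A,\mathbf E,s,e)$. LPN makes the first component pseudorandom as well. Iterating 66 times gives $\ell=33p$, $g_\wedge=32$ and $g=O(\lambda)$.

\textbf{LWE}: Assume LWE in dimension $\lambda$, with polynomially bounded errors and a prime modulus $q=2^{\Theta(\log^2\lambda)}$. Take a public uniform $\mathbf A\in\mathbb F_q^{\lambda^{10}\times\lambda}$ and a secret uniform $\mathbf S\in\mathbb F_q^{\lambda\times\lambda^{10}}$. Rounding each entry of $\mathbf{AS}$ to one bit gives $\lambda^{20}$ pseudorandom bits, by the reduction from LWE to learning with rounding \cite{bpr} applied to each column in turn. Over any field, a $K\times K^{0.1}$ matrix and a $K^{0.1}\times K$ matrix can be multiplied by an arithmetic circuit of size $K^2\,\mathrm{polylog}\,K$ \cite{coppersmith,williams}. The output therefore takes $\lambda^{20}\,\mathrm{polylog}\,\lambda$ Boolean gates. We take $\lambda$ even and $\ell=\lambda^{20}/2$. Each entry of $\mathbf S$ is sampled, with negligible error, by reducing $2\lceil\log_2q\rceil$ seed bits modulo $q$, and the rest of the seed is ignored. Then $g=\mathrm{polylog}\,\lambda$.

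\end{document}
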